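\documentclass{amsart}
\usepackage{amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{{\mathbb S^{n-1}}}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\AH}{\mathcal A_{\mathcal H}}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{An elementary proof of the quantitative Weinstock inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative Weinstock inequality of Gavitone, La Manna, Paoli and Trani for convex sets of $\R^n$, $n\ge2$. Intersecting the set with concentric balls, and using only the monotonicity of the perimeter, we obtain an inequality between boundary momentum and volume with an explicit remainder. No curvature flow, compactness argument or expansion around the ball is needed, and the Weinstock inequality for convex sets is proved along the way.
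\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded, open, convex subset of $\R^n$, $n\ge2$, with outer unit normal $\nu$. A number $\sigma$ is a Steklov eigenvalue of $\Omega$ if some nonzero harmonic function $u$ in $\Omega$ satisfies $\partial u/\partial\nu=\sigma u$ on $\partial\Omega$. The smallest positive eigenvalue is
\begin{equation}\label{rayleigh}
\sigma_1(\Omega)=\min\left\{\frac{\int_\Omega|\nabla u|^2\,dx}{\int_{\partial\Omega}u^2\,d\Hn}\;:\;u\in H^1(\Omega)\setminus\{0\},\ \int_{\partial\Omega}u\,d\Hn=0\right\},
\end{equation}
and it equals $1/R$ for a ball $B_R$ of radius $R$. With $P$ denoting the perimeter, the Weinstock inequality reads
\begin{equation}\label{weinstock}
\sigma_1(\Omega)\le\sigma_1(B_R)\qquad\text{if }P(B_R)=P(\Omega).
\end{equation}
It was proved in \cite{We} for simply connected planar sets, and in \cite{BFNT} for convex sets in every dimension. In \cite{KW} it was extended to star-shaped mean convex sets, and in \cite{GWZ} to outward-minimizing sets. These three higher dimensional proofs all rely on the inverse mean curvature flow. For the analogous inequality with prescribed volume, and for its stability, see \cite{Br} and \cite{BDR}.

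This paper concerns the stability of \eqref{weinstock} in terms of the Hausdorff distance $d_{\mathcal H}$. Set
\[
\AH(\Omega)=\min_{x\in\R^n}\frac{d_{\mathcal H}(\Omega,x+B_R)}{R},\qquad\text{where }P(B_R)=P(\Omega),
\]
and
\[
\Phi_n(s)=\begin{cases}
s^{5/2}&\text{if }n=2,\\
g(s^2)&\text{if }n=3,\\
s^{(n+1)/2}&\text{if }n\ge4.
\end{cases}
\]
Here $g$ is the inverse of $t\mapsto t\log(1/t)$ on $(0,e^{-1})$, and $g(0)=0$. We give a new proof of the following result of Gavitone, La Manna, Paoli and Trani \cite[Theorem 1.1]{GLPT}.

\begin{thm}\label{main}
For every $n\ge2$ there are $\bar\delta>0$ and $c>0$, depending only on $n$, with the following property. If $\Omega\subset\R^n$ is bounded, open and convex, $P(B_R)=P(\Omega)$ and $\sigma_1(B_R)\le(1+\bar\delta)\sigma_1(\Omega)$, then
\[
\frac{\sigma_1(B_R)-\sigma_1(\Omega)}{\sigma_1(\Omega)}\ge c\,\Phi_n\big(\AH(\Omega)\big).
\]
\end{thm}

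The proof in \cite{GLPT} starts from the isoperimetric inequality of \cite{BFNT} and its equality case, and passes by compactness to nearly spherical sets. It then uses a Taylor expansion and Fuglede's interpolation inequalities \cite{F} if $n\ge3$, and Weinstock's computation with the support function if $n=2$. For $n\ge3$ one could instead combine \cite{BFNT} with the main theorem of \cite{F}, but this leaves the work to those two results. Stability estimates obtained directly from the flow are given in \cite{ZZ}. They apply to star-shaped strictly mean convex sets, with weaker exponents and with constants depending on the set.

Our key step is Proposition \ref{remainder}, which bounds the deficit from below by two nonnegative integrals of the radial function, with no smallness assumption and in every dimension. It follows from the fact that the perimeter of $\Omega\cap B_t$ is at most that of $\Omega$ and at most that of $B_t$. This one step replaces the flow, the compactness argument, the Taylor expansion and the planar computation. We then bound the two integrals from below by looking at a single spherical cap. None of the results quoted above is used, nor is the classical isoperimetric inequality.

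Several ingredients come from earlier work. The use of the coordinates as test functions is that of \cite{We,Br,BFNT,GLPT}. The inequality in Lemma \ref{three} is due to Kwong and Wei \cite{KW}, following Gir\~ao and Rodrigues \cite{GR}, who treated the weight $|x|$. Both papers use the flow, and the idea of deducing \eqref{weinstock} from an inequality of this type is also in \cite{KW}. Csat\'o and Giovagnoli \cite{CG} use a layer-cake formula and the sets $\Omega\cap B_t$ for a different purpose, the continuity of weighted perimeters. Lemmas \ref{cap} and \ref{meridian} are variants of the gradient bound and of the interpolation inequality in \cite{F}, and a planar counterpart of Lemma \ref{cap} is in \cite[Section 4]{GLPT}. What appears to be new is the direct proof of Lemma \ref{three} and its use to obtain a global remainder.

\section{Notation and preliminary results}

\subsection{Notation and basic formulas}
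We write $B_t$ for the open ball of radius $t$ centered at the origin, $B=B_1$, and $\omega_n$ for the volume of $B$. The letters $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line. A \emph{cap} of radius $\rho$ is a closed geodesic ball of radius $\rho$ in $\Sph$. For $\rho\le1$ its measure is at least $c\rho^{n-1}$. Integrals over $\Sph$ are taken with respect to $\Hn$, and $D_\tau$ is the gradient on $\Sph$.

Let $\K$ be the class of bounded, open, convex sets $E\subset\R^n$ such that
\[
0\in E\qquad\text{and}\qquad P(E)=\Hn(\partial E)=n\omega_n .
\]
The boundary of $E\in\K$ has the form $\{r(\theta)\theta:\theta\in\Sph\}$, where the \emph{radial function} $r$ is positive and Lipschitz. In polar coordinates, the volume and the boundary momentum of $E$ are
\begin{equation}\label{polar}
V(E)=\frac1n\int_\Sph r^n,\qquad
W(E):=\int_{\partial E}|x|^2\,d\Hn=\int_\Sph r^n\sqrt{r^2+|D_\tau r|^2}.
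\end{equation}
Comparing the points $t\,r(\theta)\theta$ and $t\theta$ for $0\le t<1$, we see that
\begin{equation}\label{haus}
\AH(E)\le d_{\mathcal H}(E,B)\le\max|r-1|.
\end{equation}
Finally, $P(E)\le P(F)$ whenever $E\subset F$ are bounded, open, convex sets. Indeed, the nearest point projection onto $\overline E$ is $1$-Lipschitz and maps $\partial F$ onto $\partial E$.

\subsection{Two lemmas on spherical caps}
By convexity, a deviation of $r$ from $1$ persists on a cap whose radius is about the square root of that deviation.

\begin{lem}\label{cap}
Let $E\in\K$, $E\ne B$, and set $d=\max|1/r-1|$ and $\e=d/(1+d)\in(0,1)$. Then
\begin{equation}\label{capeq}
|r-1|\ge\e/2\quad\text{on a cap of radius }\sqrt\e/4 .
\end{equation}
If moreover $\e\le1/4$, then
\begin{equation}\label{small}
\max|r-1|\le2\e\le1/2\qquad\text{and}\qquad|D_\tau r|\le3\quad\text{a.e.}
\end{equation}
\end{lem}

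\begin{proof}
Let $u=1/r$. The gauge $N(x)=|x|\,u(x/|x|)$ of the convex set $E$ is subadditive and satisfies $N(x)\le(1+d)|x|$, so it is $(1+d)$-Lipschitz. Since $|\nabla N|^2=u^2+|D_\tau u|^2$ a.e.\ on $\Sph$, we have
\[
|D_\tau u|^2\le(1+d-u)(1+d+u)\le4d(1+d)=4d^2/\e .
\]
Take the cap of radius $\sqrt\e/4$ centered at a point where $|u-1|=d$. On this cap $|u-1|\ge d/2$, and so $|r-1|=|u-1|/u\ge\e/2$.

If $\e\le1/4$, then $d\le1/3$ and $r\le3/2$. Hence $|r-1|\le rd=r(1+d)\e\le2\e$, and $|D_\tau r|=r^2|D_\tau u|\le r^2(1+d)\le3$.
\end{proof}

The second lemma is the standard lower bound for the capacity of a cap.

\begin{lem}\label{meridian}
Let $n\ge3$, and let $v$ be a Lipschitz function on $\Sph$ with $|v|\ge a>0$ on a cap of radius $\rho\in(0,1]$. Then
\[
a^2\le C\int_\rho^2t^{2-n}\,dt\;\int_\Sph\big(v^2+|D_\tau v|^2\big).
\]
\end{lem}

\begin{proof}
Let $\theta_0$ be the center of the cap. For a unit vector $\xi\perp\theta_0$, set $w(t)=v(\theta_0\cos t+\xi\sin t)$. Then $a\le|w(\rho)|\le|w(s)|+\int_\rho^2|w'|\,dt$ for every $s\in[1,2]$. Averaging in $s$ and applying the Cauchy--Schwarz inequality, we get
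\[
a^2\le\left(\int_\rho^2\big(|w|+|w'|\big)\,dt\right)^2
\le2\int_\rho^2\frac{dt}{\sin^{n-2}t}\;\int_\rho^2\big(w^2+|w'|^2\big)\sin^{n-2}t\,dt .
\]
Now integrate in $\xi$. The claim follows because the surface measure of $\Sph$ is $\sin^{n-2}t\,dt\,d\xi$, while $|w'|\le|D_\tau v|$ a.e.\ and $\sin t\ge t/3$ on $[0,2]$.
\end{proof}

\section{An isoperimetric inequality with remainder}

For $E\in\K$ we define
\[
\D(E)=W(E)-nV(E),\qquad Q(E)=\int_\Sph r^{n+1}=(n+1)\int_E|x|\,dx .
\]
In the proofs we omit $E$ from the notation. In particular, $P=n\omega_n=\Hn(\Sph)$.

\subsection{Intersection with concentric balls}

\begin{lem}\label{three}
Every $E\in\K$ satisfies
\[
W(E)\ge\frac{2Q(E)+(n-1)P(E)}{n+1}.
\]
\end{lem}

\begin{proof}
For $t>0$ the convex set $E\cap B_t$ lies in both $E$ and $B_t$, and its boundary contains the disjoint sets $\partial E\cap B_t$ and $E\cap\partial B_t$. By the monotonicity of the perimeter,
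\[
\Hn(\partial E\cap B_t)+\Hn(E\cap\partial B_t)\le P\,\min\{1,t^{n-1}\}.
\]
Fix $T>1$ with $\overline E\subset B_T$, multiply by $2t$ and integrate over $(0,T)$. By Fubini's theorem,
\[
\int_{\partial E}\big(T^2-|x|^2\big)\,d\Hn+2\int_E|x|\,dx\le P\,\Big(\frac2{n+1}+T^2-1\Big).
\]
The left-hand side equals $T^2P-W+2Q/(n+1)$. Cancelling $T^2P$ gives the claim.
\end{proof}

\begin{prop}\label{remainder}
Let $n\ge2$. Every $E\in\K$ satisfies
\begin{equation}\label{key}
\D(E)\ge\frac1{n+1}\int_\Sph(r-1)^2+\frac{n-2}{n-1}\int_\Sph r^n\Big(\sqrt{r^2+|D_\tau r|^2}-r\Big)\ge0 .
\end{equation}
\end{prop}

\begin{proof}
We have the identity
\[
W-nV=\Big(\frac{nQ+P}{n+1}-nV\Big)+\frac{n-2}{n-1}\,(W-Q)+\frac1{n-1}\Big(W-\frac{2Q+(n-1)P}{n+1}\Big).
\]
The third term is nonnegative by Lemma \ref{three}. By \eqref{polar}, the second term is the gradient term of \eqref{key}, and the first is $1/(n+1)$ times the integral over $\Sph$ of
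\[
nr^{n+1}+1-(n+1)r^n=(r-1)^2\big(1+2r+\dots+nr^{n-1}\big)\ge(r-1)^2 .\qedhere
\]
\end{proof}

\subsection{Stability in the Hausdorff distance}

\begin{thm}\label{stability}
Let $n\ge2$. There is $\delta_0=\delta_0(n)>0$ such that every $E\in\K$ with $\D(E)\le\delta_0$ satisfies $\AH(E)\le1/2$ and
\[
\D(E)\ge c\,\Phi_n\big(\AH(E)\big).
\]
\end{thm}

\begin{proof}
Write $A=\AH(E)$. Since $\D\ge0$, we may assume $A>0$. Let $\e$ be as in Lemma \ref{cap}. By \eqref{key} and \eqref{capeq},
\begin{equation}\label{rough}
\D\ge\frac1{n+1}\int_\Sph(r-1)^2\ge c\,\e^2\,\e^{(n-1)/2}=c\,\e^{(n+3)/2}.
\end{equation}
We choose $\delta_0$ so small that \eqref{rough} forces $\e\le1/4$. Then \eqref{small} holds, and $A\le2\e\le1/2$ by \eqref{haus}. For $n=2$, inequality \eqref{rough} now gives $\D\ge cA^{5/2}$, as required.

Let $n\ge3$. By \eqref{small} we have $1/2\le r\le3/2$ and
\[
\sqrt{r^2+|D_\tau r|^2}-r=\frac{|D_\tau r|^2}{\sqrt{r^2+|D_\tau r|^2}+r}\ge\frac{|D_\tau r|^2}{6},
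\]
so \eqref{key} yields $\int_\Sph\big((r-1)^2+|D_\tau r|^2\big)\le C\D$. Since $\e\ge A/2$, \eqref{capeq} shows that $|r-1|\ge A/4$ on a cap of radius $\sqrt A/6$. Lemma \ref{meridian} with $v=r-1$ therefore gives
\begin{equation}\label{final}
A^2\le C\,\D\int_{\sqrt A/6}^2t^{2-n}\,dt .
\end{equation}

If $n\ge4$, the integral in \eqref{final} is at most $CA^{(3-n)/2}$, and so $\D\ge cA^{(n+1)/2}$.

If $n=3$, the integral equals $\log(12/\sqrt A)$, which is at most $3\log(1/A^2)$ because $A\le1/2$. As $A^2<e^{-1}$, the number $s=g(A^2)\in(0,e^{-1})$ is well defined, and $s\le s\log(1/s)=A^2$. Hence
\[
\D\ge\frac{cA^2}{\log(1/A^2)}\ge\frac{cA^2}{\log(1/s)}=c\,g(A^2).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

The statement is unchanged by dilations and translations, so we assume $R=1$ and $\int_{\partial\Omega}x\,d\Hn=0$. Then $0\in\Omega$: otherwise some linear function would be positive on $\Omega$, and its integral over $\partial\Omega$ would be positive. Thus $\Omega\in\K$. Set
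\[
\delta=\frac{\sigma_1(B)-\sigma_1(\Omega)}{\sigma_1(\Omega)}=\frac1{\sigma_1(\Omega)}-1 .
\]
Each coordinate $x_i$ is admissible in \eqref{rayleigh}, so $\int_{\partial\Omega}x_i^2\,d\Hn\le(1+\delta)V$. Summing over $i$ gives $W\le(1+\delta)\,nV$. Together with Proposition \ref{remainder}, this says that
\begin{equation}\label{spectral}
0\le\D(\Omega)\le\delta\,nV .
\end{equation}
In particular $\delta\ge0$, which is the Weinstock inequality \eqref{weinstock}.

If $\delta\le1$, then $Q\le W\le2nV$, and H\"older's inequality on $\Sph$ gives
\[
(nV)^{n+1}\le n\omega_n\,Q^n\le n\omega_n\,(2nV)^n .
\]
Thus $nV\le2^nn\omega_n$, and \eqref{spectral} yields $\D(\Omega)\le2^nn\omega_n\,\delta$. Take $\bar\delta=\min\{1,\delta_0/(2^nn\omega_n)\}$. For $\delta\le\bar\delta$, Theorem \ref{stability} applies to $\Omega$, and
\[
\delta\ge\frac{\D(\Omega)}{2^nn\omega_n}\ge c\,\Phi_n\big(\AH(\Omega)\big).
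\]
This proves Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{BDR} L. Brasco, G. De Philippis, B. Ruffini, \emph{Spectral optimization for the Stekloff--Laplacian: the stability issue}, J. Funct. Anal. 262 (2012), 4675--4710.

\bibitem{Br} F. Brock, \emph{An isoperimetric inequality for eigenvalues of the Stekloff problem}, ZAMM Z. Angew. Math. Mech. 81 (2001), 69--71.

\bibitem{BFNT} D. Bucur, V. Ferone, C. Nitsch, C. Trombetti, \emph{Weinstock inequality in higher dimensions}, J. Differential Geom. 118 (2021), 1--21.

\bibitem{CG} G. Csat\'o, D. Giovagnoli, \emph{Continuity and monotonicity of weighted perimeters of convex bodies}, arXiv:2610.11677 (2026).

\bibitem{F} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.

\bibitem{GWZ} C. Gao, Y. Wei, R. Zhou, \emph{Weinstock inequalities for outward-minimizing domains}, arXiv:2608.11841 (2026).

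\bibitem{GLPT} N. Gavitone, D. A. La Manna, G. Paoli, L. Trani, \emph{A quantitative Weinstock inequality}, arXiv:1903.04964; published as \emph{A quantitative Weinstock inequality for convex sets}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 2.

\bibitem{GR} F. Gir\~ao, D. Rodrigues, \emph{Weighted geometric inequalities for hypersurfaces in sub-static manifolds}, Bull. Lond. Math. Soc. 52 (2020), 121--136.

\bibitem{KW} K.-K. Kwong, Y. Wei, \emph{Geometric inequalities involving three quantities in warped product manifolds}, Adv. Math. 430 (2023); arXiv:2303.00930.

\bibitem{We} R. Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. 3 (1954), 745--753.

\bibitem{ZZ} R. Zhou, T. Zhou, \emph{Anisotropic weighted isoperimetric inequalities for star-shaped and $F$-mean convex hypersurface}, arXiv:2303.03719 (2023).

\end{thebibliography}

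\end{document}
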